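\documentclass[a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Boundary unique continuation in arbitrary open sets]{Doubling inequalities and
boundary unique continuation for the fractional Laplacian in arbitrary open sets}
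\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s\le 1/2$, a doubling inequality is proved for solutions of the
Caffarelli--Silvestre equation under a one-sided bound on the product of their Dirichlet
and Neumann data. It gives strong unique continuation from the boundary for the extended
Dirichlet problem of $(-\Delta)^s$ in an arbitrary open set, and unique continuation for
repulsive potentials far below the critical integrability. Counterexamples show that the
range $s\le 1/2$ is optimal in every dimension $N\ge2$.
\end{abstract}

\maketitle

\section{Introduction}
We study how fast a solution of
\begin{equation}\label{eq:ext}
 \dive(t^{1-2s}\nabla U)=0,\qquad x\in\R^N,\ t>0,\qquad s\in(0,1),
\end{equation}
can vanish at a point of the hyperplane $\{t=0\}$, when its Dirichlet and Neumann data are
linked only by the inequality
\begin{equation}\label{eq:sign}
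 -U(x,0)\lim_{t\to0^+}t^{1-2s}\partial_tU(x,t)\le h(x)\,U(x,0)^2 .
\end{equation}
The main example is the Caffarelli--Silvestre extension \cite{CS} of a solution of
\begin{equation}\label{eq:dir}
 (-\Delta)^su=hu\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega .
\end{equation}
Up to a constant factor in $h$, it satisfies \eqref{eq:sign} whatever the set $\Omega$ is.

At interior points of $\Omega$, strong unique continuation was proved by Fall and Felli
\cite{FF} with an Almgren monotonicity formula and by R\"uland \cite{Ru} with Carleman
estimates. Prasad \cite{Pr} has recently reached the critical class $h\in L^{N/2s}$ for
$N\ge3$. Unique continuation from sets of positive measure is proved in \cite{FF} for
differentiable potentials and in \cite{GRSU} for bounded ones, if $s\ge1/4$. For $s=1/2$,
Robin problems with coefficients in $L^{N+\e}$ are treated in \cite{Li}.

At points of $\partial\Omega$, the closest results are those of De Luca, Felli and Vita,
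for $C^{1,1}$ domains \cite{DFV} and for conical points \cite{DFV2}. See also
\cite{DF,FFFN} for cracks and Dirichlet--Neumann junctions with a regular interface. All
these proofs rest on a Pohozaev identity, and the regularity needed for such identities
is the subject of the note of Felli and Siclari \cite{FS}. The identity contains a term
carried by $\partial\Omega$, which has the right sign only if $\Omega$ is star-shaped
after a change of variables. The same restriction is familiar for the Laplacian
\cite{AE,To}.

Our purpose is to decide whether regularity of $\Omega$ is really needed. The answer
depends on $s$. If $s\le1/2$, every nontrivial solution of \eqref{eq:ext}--\eqref{eq:sign}
satisfies a doubling inequality, so the extension of a solution of \eqref{eq:dir} has
finite vanishing order at every boundary point of every open set. If $s>1/2$ this is
false, even for $h=0$.

The threshold has a spectral origin. Homogeneous solutions of \eqref{eq:ext} have degrees
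$n=0,1,\dots$ under the Neumann condition and $n+2s$ under the Dirichlet condition, with
the same multiplicities. The degrees of any mixed problem on a cone therefore lie in the
bands $[n,n+2s]$, and these overlap exactly when $s>1/2$. For $s\le1/2$ we replace the
Pohozaev identity by the positivity of the Dirichlet-to-Neumann map with respect to a
sequence of arbitrarily singular power weights. For $s>1/2$ we build a solution that
climbs from each band to the next.

Several ingredients come from earlier work. Weighted positivity of $(-\Delta)^s$, for
locally integrable weights, was studied by Eilertsen \cite{Ei}. Power weights that avoid
the spectrum are those of Jerison and Kenig \cite{JK}, and the use of Sogge's estimates
\cite{So} for critical potentials follows Jerison \cite{Je}. The counterexample combines
the conversion of modes of Pli\'s and Meshkov \cite{Pl,Me}, slow motion through level
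crossings in the spirit of Turaev \cite{Tu}, and the replacement of a potential by small
holes, due to Cioranescu and Murat \cite{CM} (see \cite{CaM} for the fractional case).

\section{Statement of the main results}
Throughout, $N\ge2$, $z=(x,t)$, and solutions and potentials are real-valued. We set
\[
 \gamma=\frac{N-2s}2,\qquad N_s=N+2-2s,\qquad 2^*_s=\frac{2N}{N-2s}.
\]
We write $B_r'(x_0)$ for balls of $\R^N$ and $B_r^+(x_0)$ for the half-balls of
$\R^{N+1}_+$ above them, omitting the centre if it is $0$. The space
$H^1(\cdot\,,t^{1-2s})$ has squared norm $\int t^{1-2s}(U^2+|\nabla U|^2)\,dz$. The traces
on $\{t=0\}$ of $U,V,W,\Psi$ are denoted by $u,v,w,\psi$.

The weak form of \eqref{eq:ext}--\eqref{eq:sign}, for $U\in H^1(B_R^+,t^{1-2s})$, is
\begin{align}
 \int t^{1-2s}\nabla U\cdot\nabla\Phi\,dz&=0
   &&\text{for all }\Phi\in C_c^\infty(B_R^+),\label{eq:w1}\\
 \int t^{1-2s}\nabla U\cdot\nabla(\phi^2U)\,dz&\le\int_{B_R'}h\phi^2u^2\,dx
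   &&\text{for all }\phi\in C_c^\infty(B_R^+\cup B_R').\label{eq:w2}
\end{align}
We assume that
\begin{equation}\label{eq:h}
 h\in L^{N/2s}_{\rm loc}\ \text{ if }s<\tfrac12,\qquad
 h\in L^\infty_{\rm loc}\ \text{ if }s=\tfrac12 .
\end{equation}
In the two cases $[h]_{x_0,\rho}$ stands for $\|h\|_{L^{N/2s}(B'_\rho(x_0))}$ and
$\rho\|h\|_{L^\infty(B'_\rho(x_0))}$, respectively. It is scale invariant and tends to $0$
with $\rho$, locally uniformly in $x_0$. Let
\[
 I(x_0,r)=\int_{B_r^+(x_0)}t^{1-2s}U^2\,dz .
\]
The lower and upper vanishing orders $\underline\ell(x_0)$ and $\overline\ell(x_0)$ of $U$
are the lower and upper limits of $\log(r^{-N_s}I(x_0,r))/(2\log r)$ as $r\to0$. We say
that $U$ vanishes to infinite order at $x_0$ if $\underline\ell(x_0)=\infty$, and that $u$
does if $\int_{B_r'(x_0)}u^2=O(r^M)$ for every $M$.

\begin{theorem}\label{t:main}
Let $0<s\le\frac12$. There are $\e_0,C>0$, depending only on $N$ and $s$, with the
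following property. Let $U\not\equiv0$ satisfy \eqref{eq:w1}--\eqref{eq:h}. If
$B'_\rho(x_0)\subset B_R'$ and $[h]_{x_0,\rho}\le\e_0$, then
\begin{equation}\label{eq:doubling}
 \frac{I(x_0,2r)}{I(x_0,r)}\le C\left(\frac{I(x_0,\rho)}{I(x_0,\rho/4)}\right)^3
 \qquad\text{for all }0<r\le\rho/8 .
\end{equation}
In particular $\overline\ell$ is locally bounded from above in $B_R'$. Moreover, if
$\overline\ell(x_0)>2s$, there is an integer $n\ge1$ such that
$n\le\underline\ell(x_0)\le\overline\ell(x_0)\le n+2s$.
\end{theorem}

For an open set $\Omega\subset\R^N$, let $\widetilde H^s(\Omega)$ be the closure of
$C_c^\infty(\Omega)$ in $H^s(\R^N)$. Given another open set $D$, we say that
$u\in H^s(\R^N)$ \emph{solves \eqref{eq:dir} in $D$} if $\phi u\in\widetilde H^s(\Omega)$
for all $\phi\in C_c^\infty(D)$ and $(-\Delta)^su=hu$ in $\mathcal D'(\Omega\cap D)$. We
call $x_0\in\overline\Omega$ \emph{accessible} if, for some $m\ge1$ and some sequence
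$r_j\to0$, the set $\Omega\cap B'_{r_j}(x_0)$ contains a ball of radius $r_j^m$. All
boundary points of Lipschitz, H\"older and John domains are accessible.

\begin{theorem}\label{t:dir}
Let $0<s\le\frac12$, let $\Omega,D\subset\R^N$ be arbitrary open sets, and let $h$ satisfy
\eqref{eq:h} in $D$. Let $u\not\equiv0$ solve \eqref{eq:dir} in $D$, and let $U$ be its
extension. For every compact $\mathcal K\subset D$ there are $c,C,M,r_0>0$ such that, for
$x\in\mathcal K$ and $0<r\le r_0$,
\begin{gather}
 I(x,2r)\le C\,I(x,r),\qquad I(x,r)\ge c\,r^M,\label{eq:unif}\\
 \int_{B_r'(x)}u^2\ge c\,r^M\quad\text{if }B_r'(x)\subset\Omega .\label{eq:lower}
\end{gather}
Thus $U$ vanishes to infinite order at no point of $D$, and $u$ vanishes to infinite order
at no accessible point of $\overline\Omega\cap D$.
\end{theorem}

Some accessibility is needed for the assertion on $u$. Indeed, if
$|\Omega\cap B_r'(x_0)|=O(r^M)$ for all $M$, then every function in
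$\widetilde H^s(\Omega)$ vanishes to infinite order at $x_0$.

Since \eqref{eq:sign} is one-sided, the repulsive part of a potential is almost
unrestricted.

\begin{theorem}\label{t:pot}
Let $0<s\le\frac12$, let $h$ satisfy \eqref{eq:h} in an open set $D$, and let
$0\le b\in L^1_{\rm loc}(D)$. Let $u\in H^s(\R^N)$, $u\not\equiv0$, satisfy
$bu\in L^1_{\rm loc}(D)$ and $(-\Delta)^su+bu=hu$ in $\mathcal D'(D)$. Then $u\ne0$ a.e.\
in $D$. If $b\in L^q_{\rm loc}(D)$ for some $q>1$, then $u$ vanishes to infinite order at
no point of $D$.
\end{theorem}

Each of these three theorems fails for every $s>1/2$.

\begin{theorem}\label{t:counter}
Let $\frac12<s<1$.
\begin{enumerate}[\rm(i)]
\item There are a domain $\Omega\subset B_1'$ with $0\in\partial\Omega$ and a solution
$u\not\equiv0$ of \eqref{eq:dir} in $B_1'$, with $h=0$, such that both $u$ and its extension
vanish to infinite order at $0$. The domain is obtained from $B_1'\setminus\{0\}$ by
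removing disjoint closed balls that accumulate only at $0$, and $\Omega\cap B_r'$ contains
a ball of radius $r^2$ for all small $r$.
\item There are $b\ge0$, belonging to $L^q(B_1')$ for all $q<N/2s$, and a solution
$u\in H^s(\R^N)$, $u\not\equiv0$, of $(-\Delta)^su+bu=0$ in $B_1'$ which vanishes to
infinite order at $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $s=\frac12$, Theorem \ref{t:main} concerns harmonic functions. It covers variational
solutions of the Zaremba problem with the Dirichlet condition on an arbitrary closed subset
of $B_R'$. It covers the Robin condition $\partial_tU=bU$, with constants independent of
$b\ge0$. Applied to even and odd parts, it gives strong unique continuation at every point
of an arbitrary Dirichlet crack contained in a hyperplane.

We do not treat variable coefficients, and we do not decide whether the domain in
Theorem \ref{t:counter}(i) can be taken Lipschitz.
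\end{remark}

\section{Preliminaries: traces and separation of variables}
We use the following standard facts on half-balls, half-annuli and boxes; see
\cite{CS,FF,FS} and the references there. The space $H^1(\cdot\,,t^{1-2s})$ embeds
compactly in $L^2(\cdot\,,t^{1-2s})$. The trace is bounded into $L^{2^*_s}$ and compact
into $L^2$. Functions with zero trace are limits of smooth functions vanishing near
$\{t=0\}$. If $\Phi$ has bounded support, then
\begin{equation}\label{eq:sob}
 \|\Tr\Phi\|_{L^{2^*_s}}^2+\int t^{1-2s}\frac{\Phi^2}{|z|^2}\,dz
 \le C\int t^{1-2s}|\nabla\Phi|^2\,dz .
\end{equation}
The extension of $u\in H^s(\R^N)$ is the unique solution $U$ of \eqref{eq:ext} with finite
energy and trace $u$. For a constant $\kappa_s>0$ it satisfies
\begin{equation}\label{eq:CS}
 \int t^{1-2s}\nabla U\cdot\nabla\Phi\,dz=\kappa_s\langle(-\Delta)^su,\Tr\Phi\rangle .
\end{equation}
Solutions of \eqref{eq:ext} are analytic in $\{t>0\}$, so $I(x_0,r)>0$ unless $U\equiv0$.

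\begin{lemma}[{\cite[Proposition 2.2]{Ru}}]\label{l:cauchy}
If $U\in H^1(B_1^+,t^{1-2s})$ has zero trace and
$\int t^{1-2s}\nabla U\cdot\nabla\Phi\,dz=0$ for all $\Phi\in C_c^\infty(B_1^+\cup B_1')$,
then $U\equiv0$.
\end{lemma}

We have $|\nabla(\phi U)|^2=\nabla U\cdot\nabla(\phi^2U)+|\nabla\phi|^2U^2$. Hence, if
$[h]_{x_0,\rho}$ is small, \eqref{eq:w2} and \eqref{eq:sob} give the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
 \int t^{1-2s}|\nabla(\phi U)|^2\,dz\le2\int t^{1-2s}|\nabla\phi|^2U^2\,dz,
 \qquad\phi\in C_c^\infty\big(B_\rho^+(x_0)\cup B'_\rho(x_0)\big).
\end{equation}

Write $z=e^{-y}\theta$, with $y\in\R$ and $\theta=(\theta',\theta_{N+1})$ in the upper unit
hemisphere, whose boundary is $\Sigma=\mathbb S^{N-1}$. Let $\LL$ and $\HH$ be the $L^2$
and $H^1$ spaces of the hemisphere with weight $\theta_{N+1}^{1-2s}$, complexified when
needed. The product and norm of $\LL$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and
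$\HH_0\subset\HH$ is the kernel of the trace on $\Sigma$. For an interval $J$ let
$\cH(J)=H^1(J;\LL)\cap L^2(J;\HH)$, and let $\cH=\cH(\R)$. Primes on functions denote
$y$-derivatives, and $\iint$ denotes integration over $\R\times\Sigma$.

Let $\tau=\tau(y)$ be locally bounded and $T(y)=\int_0^y\tau$. If $\Psi$ has compact
support and
\begin{equation}\label{eq:conj}
 U=e^{-T}V,\qquad\Phi=e^{T+2\gamma y}\Psi,
\end{equation}
then a change of variables gives
\begin{equation}\label{eq:B}
 \int t^{1-2s}\nabla U\cdot\nabla\Phi\,dz=\cB_\tau(V,\Psi):=\int_\R
 \Big(\langle V'-\tau V,\Psi'+(\tau+2\gamma)\Psi\rangle
 +\langle\nabla_\theta V,\nabla_\theta\Psi\rangle\Big)dy .
\end{equation}
Let $\hat V(\eta)=(2\pi)^{-1/2}\int e^{i\eta y}V\,dy$. If $\tau$ is constant and
$V,\Psi\in\cH$, then
\begin{equation}\label{eq:b}
 \cB_\tau(V,\Psi)=\int_\R\fb_{\tau+i\eta}(\hat V,\hat\Psi)\,d\eta,\qquad
 \fb_\zeta(E,F):=\langle\nabla_\theta E,\nabla_\theta F\rangle
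 -\zeta(\zeta+2\gamma)\langle E,F\rangle .
\end{equation}

Set $G(\xi)=\Gamma(\xi+s)/\Gamma(\xi)$. Stirling's formula and Euler's reflection formula
give
\begin{equation}\label{eq:G}
 |G(\xi)|\asymp|\xi|^s\ \text{ for }\re\xi\ge c>0,\qquad
 G(\xi)=\frac{\sin\pi\xi}{\sin\pi(\xi+s)}\,G(1-s-\xi).
\end{equation}
The next lemma is the classical computation of the Mellin symbol of $(-\Delta)^s$.

\begin{lemma}\label{l:symbol}
Let $Y$ be a spherical harmonic of degree $k$ on $\Sigma$. Let $\zeta\in\mathbb C$,
$a_-=\frac{k-\zeta}2$ and $a_+=\frac{k+\zeta}2+\gamma$, and suppose that
$a_\pm+s\notin\{0,-1,-2,\dots\}$. Then there is $\Theta_\zeta[Y]\in\HH$, with trace $Y$ and
depending smoothly on $\zeta$, such that
\begin{equation}\label{eq:m}
 \fb_\zeta(\Theta_\zeta[Y],F)=m_k(\zeta)\int_\Sigma Y\,\overline{\Tr F}\quad
 \text{for all }F\in\HH,\qquad
 m_k(\zeta)=\frac{2\Gamma(1-s)}{\Gamma(s)}\,G(a_-)G(a_+).
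\end{equation}
The eigenvalues of $\langle\nabla_\theta\cdot,\nabla_\theta\cdot\rangle$ on $\HH_0$ are the
numbers $\zeta(\zeta+2\gamma)$ with $\zeta=l+2s$, $l=0,1,\dots$
\end{lemma}

\begin{proof}
The decomposition in spherical harmonics of $\theta'/|\theta'|$ is orthogonal in $\LL$ and
in $\HH$. Extend $Y$ as a homogeneous polynomial. The function
$|z|^\zeta Y(\theta')f(|\theta'|^2)$ solves \eqref{eq:ext} exactly when $f$ solves the
hypergeometric equation with parameters $a_-,a_+$ and $c=k+\frac N2$. Up to a factor, the
only solution with finite energy near $\theta'=0$ is $f={}_2F_1(a_-,a_+;c;\cdot)$. Since
$c-a_--a_+=s$, the connection formula at $1$ reads
\[
 f(|\theta'|^2)=\frac{\Gamma(c)\Gamma(s)}{\Gamma(a_-+s)\Gamma(a_++s)}f_1(\theta_{N+1}^2)
 +\frac{\Gamma(c)\Gamma(-s)}{\Gamma(a_-)\Gamma(a_+)}\,\theta_{N+1}^{2s}f_2(\theta_{N+1}^2),
\]
with $f_1,f_2$ analytic near $0$ and equal to $1$ there. Put
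$\Theta_\zeta[Y]=Y(\theta')f(|\theta'|^2)/f(1)$. Green's formula gives \eqref{eq:m}.
For $\zeta>0$, we have $f(1)=0$ exactly when $\zeta-k-2s\in\{0,2,4,\dots\}$, which gives the
eigenvalues.
\end{proof}

We write $\pi_k(\zeta)=\|\Theta_\zeta[Y]\|^2$ for $\|Y\|_{L^2(\Sigma)}=1$. Taking
$F=\Theta_\zeta[Y]$ in \eqref{eq:m}, we find
\begin{equation}\label{eq:im}
 \im m_k(\tau+i\eta)=-2(\tau+\gamma)\,\eta\,\pi_k(\tau+i\eta).
\end{equation}

\section{Weighted positivity and doubling: proof of Theorem \ref{t:main}}
In this section $s\le\frac12$. We fix $\sigma$ and $\omega$ as follows:
\[
 \sigma\in(2s,1),\quad\omega(\eta)=1\quad\text{if }s<\tfrac12;\qquad
 \sigma=1,\quad\omega(\eta)=\min\{1,|\eta|\}\quad\text{if }s=\tfrac12 .
\]
We take $\tau\in\{\sigma,\sigma+1,\sigma+2,\dots\}$ and write $\beta=\tau+\gamma$ and
$\zeta=\tau+i\eta$. Constants depend only on $N$, $s$ and, locally uniformly, on $\sigma$.
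They do not depend on $\tau$.

\begin{lemma}\label{l:pos}
For all $k\ge0$ and $\eta\ne0$,
\begin{equation}\label{eq:pos1}
 \re m_k(\zeta)\ge c\,\omega(\eta)^2\big(1+\pi_k(\zeta)\big).
\end{equation}
If $s<\frac12$, then also
\begin{equation}\label{eq:pos2}
 \re m_k(\zeta)\ge c\,(1+|k-\tau|+|\eta|)^s(\tau+k+|\eta|)^s .
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may assume $\eta>0$. Write $a_\pm=\xi_\pm\pm i\eta/2$, so that
$\xi_-=(k-\tau)/2$ and $\xi_+\ge\gamma$. Let
\[
 P(\xi)=\frac{2\eta}{4\xi^2+\eta^2},\qquad J_s=\bigcup_{j\ge0}[j,j+s],\qquad
 \alpha(\xi)=\int_{\xi+J_s}P .
\]
The function $P$ is even, decreases on $(0,\infty)$, and has integral $\pi$. Since
$\im(\Gamma'/\Gamma)(\xi+i\eta/2)=\sum_{j\ge0}P(\xi+j)$, the number $\alpha(\xi)$ is an
argument of $G(\xi+i\eta/2)$. Hence
\[
 m_k=|m_k|e^{-i\vartheta},\qquad\vartheta=\alpha(\xi_-)-\alpha(\xi_+),\qquad
 0<\alpha(\xi_+)<\tfrac\pi2 .
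\]
Let $\delta=\frac12\min\{1-\sigma,\sigma-2s\}\ge0$. Because
$\xi_-\in\frac12\Z+\frac{1-\sigma}2$, the set $\xi_-+J_s$ lies in one of the two sets
$\Z\pm[\delta,\frac12-\delta]$. These are reflections of each other, and their intersection
is null. Therefore
\begin{equation}\label{eq:angle}
 \alpha(\xi_-)\le\frac12\int_{\{{\rm dist}(\xi,\frac12\Z)\ge\delta\}}P\le\frac\pi2 .
\end{equation}
So $|\vartheta|<\pi/2$, and \eqref{eq:im} gives $0<\vartheta\le\alpha(\xi_-)$.

To bound the modulus, use the first formula in \eqref{eq:G} if $\xi_->0$ and the second if
$\xi_-\le0$. Since $|\sin\pi a_-|^2=\sin^2\pi\xi_-+\sinh^2(\pi\eta/2)$, we get
\begin{equation}\label{eq:mod}
 |m_k|\ge c\,\omega\,(1+|k-\tau|+\eta)^s(\tau+k+\eta)^s .
\end{equation}

Let $s<\frac12$, so that $\delta>0$. The intervals $[j/2,j/2+\delta]$, $j\ge0$, carry
$P$-mass at least $\pi\delta$, by monotonicity. So \eqref{eq:angle} gives
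$\vartheta\le\frac\pi2-c$. It also gives $\vartheta\le\int_\delta^\infty P\le C\eta$. The
first bound and \eqref{eq:mod} prove \eqref{eq:pos2}. The two bounds and \eqref{eq:im} give
$2\beta\eta\,\pi_k=\tan\vartheta\,\re m_k\le C\eta\,\re m_k$, and \eqref{eq:pos1} follows.

Let $s=\frac12$, so that $\xi_-\in\frac12\Z$. If $\xi_-\ge\frac12$, the set
$\xi_--\frac12+J_s$ lies in $[0,\infty)$, meets $\xi_-+J_s$ in a null set, and has larger
$P$-mass. Thus $\vartheta\le\pi/4$, and \eqref{eq:pos1} follows from \eqref{eq:mod} and
\eqref{eq:im}. If $\xi_-\le0$, we use that $\xi_-+\Z+[0,\frac12]$ has $P$-mass exactly
$\pi/2$. This gives
\[
 \frac\pi2-\vartheta\ge\sum_{j\ge1}\int_{\xi_--j}^{\xi_--j+1/2}P
 \ge\frac12\int_{-\infty}^{\xi_--1/2}P\ge\frac{c\,\omega}{1+|\xi_-|}.
\]
Since $1+|\xi_-|\le2\tau$, \eqref{eq:mod} and \eqref{eq:im} give
$|m_k|\ge c\,\omega\,(1+|\xi_-|)(1+\pi_k)$. As $\re m_k=|m_k|\cos\vartheta$, we obtain
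\eqref{eq:pos1}.
\end{proof}

If $Z$ is an $L^2$ function with values in a Hilbert space and support in $[y_0,\infty)$, a
telescoping sum and Plancherel's theorem give
\begin{equation}\label{eq:tele}
 \int_{y_0+j-1}^{y_0+j}\|Z\|^2dy\le j\int_\R\|Z(y+1)-Z(y)\|^2dy
 \le4j\int_\R\omega^2\|\hat Z\|^2d\eta,\qquad j=1,2,\dots
\end{equation}
The mirror inequality holds if $Z$ is supported in $(-\infty,y_0]$.

For a function $w$ on $\R\times\Sigma$, with components $w_k$ in the spherical harmonics of
degree $k$, let
\[
 \mathcal M_w(\eta)=\sum_k\re m_k(\zeta)\,\|\hat w_k(\eta)\|_{L^2(\Sigma)}^2 .
\]

\begin{lemma}\label{l:h}
If $w\in L^2(\R\times\Sigma)$ is supported in $\{y\ge0\}$, then
\[
 \iint e^{-2sy}|h|\,w^2\le C\,[h]_{0,1}\int_\R\mathcal M_w\,d\eta .
\]
\end{lemma}

\begin{proof}
For $s=\frac12$ this follows from \eqref{eq:tele} and \eqref{eq:pos1}. Let $s<\frac12$. The
norm of $e^{-2sy}h$ in $L^{N/2s}((0,\infty)\times\Sigma)$ is $[h]_{0,1}$. So it suffices to
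prove that $\|w\|^2_{L^{2^*_s}}\le C\int\mathcal M_w$.

For dyadic $\lambda$ with $1\le\lambda\le\tau$, let $w^\lambda$ be the part of $w$ with
$\lambda\le1+|k-\tau|+|\eta|<2\lambda$. On the remaining frequencies \eqref{eq:pos2} gives
$\re m_k\ge c(1+k+|\eta|)^{2s}$, and the embedding $H^s(\R\times\Sigma)\subset L^{2^*_s}$
applies.

Let $p=2N/(N-2)$. Sogge's theorem \cite{So} states that
$\|Y\|_{L^p(\Sigma)}\le C(1+k)^{\frac12-\frac1N}\|Y\|_{L^2(\Sigma)}$ for spherical harmonics
of degree $k$; for $N=2$ and $p=\infty$ this is trivial. The function $w^\lambda$ involves
at most $4\lambda$ degrees, all at most $3\tau$. The Cauchy--Schwarz inequality in $k$ and
Bernstein's inequality in $y$ give
\[
 \|w^\lambda\|_{L^p}\le C\tau^{\frac12-\frac1N}\lambda^{\frac12+\frac1N}\|w^\lambda\|_{L^2}.
\]
Since $1/2^*_s=(1-s)/2+s/p$, H\"older's inequality and \eqref{eq:pos2} yield
\[
 \|w^\lambda\|_{L^{2^*_s}}\le C(\lambda/\tau)^{s/N}(\lambda\tau)^{s/2}\|w^\lambda\|_{L^2}
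 \le C(\lambda/\tau)^{s/N}\Big(\int_\R\mathcal M_w\,d\eta\Big)^{1/2}.
\]
Summing over $\lambda$ concludes the proof.
\end{proof}

\begin{proposition}\label{p:carl}
There are $\e_0,C>0$ such that the following holds. Let $U$ satisfy
\eqref{eq:w1}--\eqref{eq:w2} in $B_1^+$, with $[h]_{0,1}\le\e_0$. Let
$\chi\in C_c^\infty(0,\infty)$ and $W=\chi(y)e^{\tau y}U$. Then
\begin{equation}\label{eq:carl}
 \int_\R\omega^2\|\hat W\|^2d\eta\le C\|\chi\|_{C^2}^2\int_{\supp\chi'}e^{2\tau y}
 \big(\|U\|^2+\|U'\|^2\big)dy .
\end{equation}
\end{proposition}

\begin{proof}
Let $V=e^{\tau y}U$ and $F=e^{\tau y}(2\gamma\chi'U-\chi''U-2\chi'U')$. An integration by
parts in $y$ gives
\[
 \cB_\tau(W,\Psi)=\cB_\tau(V,\chi\Psi)+\int_\R\langle F,\Psi\rangle\,dy,\qquad\Psi\in\cH .
\]
If $\Psi$ has zero trace, the first term on the right vanishes by \eqref{eq:w1}. Hence
\begin{equation}\label{eq:int}
 \fb_\zeta(\hat W,\cdot)=\langle\hat F,\cdot\rangle\quad\text{on }\HH_0 .
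\end{equation}
Taking $\Psi=W$ and using \eqref{eq:w2} with $\phi=\chi e^{\beta y}$, we get
\begin{equation}\label{eq:energy}
 \cB_\tau(W,W)\le\iint e^{-2sy}h\,w^2+\int_\R\langle F,W\rangle\,dy .
\end{equation}

Fix $\eta\ne0$. For $f\in\LL$, let $\mathcal Rf\in\HH_0$ solve
$\fb_\zeta(\mathcal Rf,\cdot)=\langle f,\cdot\rangle$ on $\HH_0$. By Lemma \ref{l:symbol},
$\mathcal R$ acts on the $l$-th Dirichlet eigenspace as multiplication by
\[
 \mathcal R_l=\frac1{(l+2s-\tau-i\eta)(l+2s+\gamma+\beta+i\eta)} .
\]
If $l+2s\ne\tau$, then $|\mathcal R_l|\le C\beta^{-1}(1+|\eta|)^{-1}$. The case $l+2s=\tau$
occurs only for $s=\frac12$, and then
\[
 \re\mathcal R_l=\frac1{\eta^2+4\beta^2},\qquad
 -4i\beta\eta\,\mathcal R_l=2-\frac{2i\eta}{2\beta+i\eta}.
\]
Let $\Pi$ be the orthogonal projection of $\LL$ onto this resonant eigenspace, with $\Pi=0$
if $s<\frac12$. It does not depend on $\eta$, and in operator norm
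\begin{equation}\label{eq:res}
 \omega\|\mathcal R\|\le C,\qquad\|\mathcal R+\mathcal R^*\|\le C,\qquad
 \|4i\beta\eta\,\mathcal R+2\Pi\|\le C\omega .
\end{equation}

By \eqref{eq:int} we have $\hat W=E+\mathcal R\hat F$, where
$E=\sum_k\Theta_\zeta[\hat w_k]$. By \eqref{eq:m}, $\re\fb_\zeta(E,E)=\mathcal M_w$. By
\eqref{eq:pos1} and \eqref{eq:res},
\begin{equation}\label{eq:WM}
 \omega^2\|\hat W\|^2\le C\big(\mathcal M_w+\|\hat F\|^2\big).
\end{equation}
Since $\fb_\zeta(E,\mathcal R\hat F)=0$ and $\im\zeta(\zeta+2\gamma)=2\beta\eta$, we have
$\fb_\zeta(\mathcal R\hat F,E)=-4i\beta\eta\langle\mathcal R\hat F,E\rangle$. The real part
of the right-hand side is unchanged if $E$ is replaced by $\hat W$. Therefore
\begin{align*}
 \re\fb_\zeta(\hat W,\hat W)
 &=\mathcal M_w+\re\langle-4i\beta\eta\,\mathcal R\hat F,\hat W\rangle
   +\re\langle\hat F,\mathcal R\hat F\rangle\\
 &\ge\mathcal M_w+2\re\langle\Pi\hat F,\hat W\rangle
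   -C\omega\|\hat F\|\|\hat W\|-C\|\hat F\|^2\\
 &\ge\tfrac12\mathcal M_w+2\re\langle\Pi\hat F,\hat W\rangle-C\|\hat F\|^2,
\end{align*}
by \eqref{eq:res} and \eqref{eq:WM}. We integrate in $\eta$ and use \eqref{eq:b},
Plancherel's theorem, \eqref{eq:energy} and Lemma \ref{l:h}. This gives
\[
 \Big(\frac12-C\e_0\Big)\int_\R\mathcal M_w\,d\eta
 \le C\int_\R\big(\|F\|\|W\|+\|F\|^2\big)dy .
\]
Since $F$ is supported in $\supp\chi'$, this and \eqref{eq:WM} prove \eqref{eq:carl} if
$\e_0$ is small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
By scaling we assume $x_0=0$ and $\rho=1$, and we write $I(r)=I(0,r)$. Take
$\sigma=s+\frac12$. Given $r\le1/8$, choose $\chi$ equal to $1$ where
$r/2\le|z|\le1/2$, supported where $r/4\le|z|\le3/4$, and with $\|\chi\|_{C^2}\le C$. By
\eqref{eq:cacc}, the right-hand side of \eqref{eq:carl} is at most
\begin{equation}\label{eq:rhs}
 C\big(4^\tau I(1)+(4/r)^{2\tau}r^{-N_s}I(r)\big).
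\end{equation}
By \eqref{eq:tele}, the left-hand side controls $\int e^{-N_sy}\|W\|^2dy$. By the mirror
inequality, it also controls the integral of $\|W\|^2$ over $\{r\le e^{-y}\le2r\}$. Hence
\[
 16^\tau\big(I(\tfrac14)-I(r)\big)+(2r)^{-2\tau-N_s}\big(I(2r)-I(r)\big)
 \le C_1\big(4^\tau I(1)+(4/r)^{2\tau}r^{-N_s}I(r)\big),
\]
with $C_1\ge1$. Let $\tau$ be the first of $\sigma,\sigma+1,\dots$ for which
$4^\tau I(\frac14)\ge C_1I(1)$. The term containing $I(1)$ is then absorbed, and we obtain
$I(2r)\le C\,64^\tau I(r)$. Since $4^\tau\le4C_1I(1)/I(\frac14)$, this proves
\eqref{eq:doubling}.

If $x_0$ ranges in a compact subset of $B_R'$, one radius $\rho$ serves for all $x_0$, and
$I(x_0,\rho/4)$ is continuous and positive. Iterating \eqref{eq:doubling} gives
\eqref{eq:unif} on that compact set, and so $\overline\ell$ is bounded above there.

For the last assertion, consider any $\sigma,\tau$ allowed in this section with
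$\tau<\overline\ell=\overline\ell(0)$, and rescale so that Proposition \ref{p:carl} applies.
The second term in \eqref{eq:rhs} tends to $0$ along a sequence $r\to0$. So \eqref{eq:tele}
gives $\int_j^{j+1}e^{2\tau y}\|U\|^2dy=O(j)$. Thus
\begin{equation}\label{eq:order}
 \tau<\overline\ell\quad\text{implies}\quad\tau\le\underline\ell .
\end{equation}
This settles the case $s=\frac12$. If $s<\frac12$, it remains to exclude
$\overline\ell\in(n+2s,n+1)$ with $n\ge0$. In that case the constants are uniform as
$\tau\uparrow\overline\ell$. Let $\chi$ rise from $0$ to $1$ on $[y_0+1,y_0+2]$, and let
$r\to0$ as before. Since $\omega=1$, \eqref{eq:carl} and \eqref{eq:cacc} give
\[
 \int_{y_0+3}^\infty e^{2\tau y}\|U\|^2dy\le C\int_{y_0}^{y_0+3}e^{2\tau y}\|U\|^2dy
 \qquad\text{for all }y_0\ge0,
\]
where $C$ may now depend on $n$. By monotone convergence this holds for
$\tau=\overline\ell$. Then $\int_{y_0}^\infty e^{2\overline\ell y}\|U\|^2dy$ decays
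exponentially in $y_0$, which gives the contradiction $\underline\ell>\overline\ell$.
\end{proof}

\section{Fractional equations: proofs of Theorems \ref{t:dir} and \ref{t:pot}}
Both proofs use the same blow-up. Suppose that the extension $U$ of $u\not\equiv0$ satisfies
\eqref{eq:w2}, with $\kappa_sh$ in place of $h$, above every ball contained in $D$. Then
\eqref{eq:unif} holds on each compact $\mathcal K\subset D$, by Theorem \ref{t:main}. For
$x_m\in\mathcal K$ and $r_m\le r_0$, set
\[
 U_m(z)=\frac{U((x_m,0)+r_mz)}{(r_m^{-N_s}I(x_m,r_m))^{1/2}},\qquad
 h_m(x)=r_m^{2s}h(x_m+r_mx).
\]
By \eqref{eq:unif} and \eqref{eq:cacc}, $U_m$ is bounded in $H^1(B_{3/2}^+,t^{1-2s})$, and
its norm in $L^2(B_1^+,t^{1-2s})$ is $1$. So every weak limit is nonzero in $B_1^+$.
Moreover $h_m$ is bounded in $L^2(B_1')$, since $N/2s\ge2$. It follows that
\begin{equation}\label{eq:no}
 u_m\to0\ \text{ in }L^2(B_1')\qquad\text{and}\qquad
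 (-\Delta)^su_m-h_mu_m\to0\ \text{ in }\mathcal D'(B_1')
\end{equation}
cannot both hold. Otherwise, by \eqref{eq:CS}, a weak limit would contradict
Lemma \ref{l:cauchy}.

\begin{proof}[\bf Proof of Theorem \ref{t:dir}]
Let $\phi\in C_c^\infty(D)$. Then $\phi^2u$ is a limit in $H^s$ of functions
$\phi\varphi_j$ with $\varphi_j\in C_c^\infty(\Omega)$, so it is an admissible test
function. By \eqref{eq:CS}, \eqref{eq:w2} holds with $\kappa_sh$, and \eqref{eq:unif}
follows. If $B'_{r_m}(x_m)\subset\Omega$, the second condition in \eqref{eq:no} is
satisfied, so the first one fails. As the sequence is arbitrary,
\[
 r^{-N}\int_{B_r'(x)}u^2\ge c\,r^{-N_s}I(x,r)\qquad
 \text{for }x\in\mathcal K,\ r\le r_0,\ B_r'(x)\subset\Omega .
\]
This gives \eqref{eq:lower}. At an accessible point, we apply \eqref{eq:lower} to the balls
of radius $r_j^m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:pot}]
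By mollification, the equation can be tested with bounded $H^s$ functions of compact support
in $D$. We test it with $\phi^2$ times the truncations of $u$ and use monotone convergence.
This gives
\[
 \int t^{1-2s}\nabla U\cdot\nabla(\phi^2U)\,dz+\kappa_s\int b\phi^2u^2dx
 =\kappa_s\int h\phi^2u^2dx .
\]
So \eqref{eq:w2} holds. Take $x_m=x_0$, $r_m\to0$ and $b_m=r_m^{2s}b(x_0+r_m\cdot)$. The same
identity gives $\int_{B_1'}b_mu_m^2\le C$. Hence, for every $\lambda\ge0$,
\begin{equation}\label{eq:split}
 \int_{B_1'}b_m|u_m|\le\lambda\int_{B_1'}|u_m|
 +C\Big(\int_{B_1'\cap\{b_m>\lambda\}}b_m\Big)^{1/2}.
\end{equation}

Suppose that $\{u=0\}\cap D$ has positive measure. Let $x_0\in D$ be a density point of this
set and a Lebesgue point of $b$. Then $u_m\to0$ in measure, and hence in $L^2(B_1')$, being
bounded in $L^{2^*_s}$. Also $\int_{B_1'}b_m=O(r_m^{2s})$. Taking $\lambda=0$ in
\eqref{eq:split}, we obtain both conditions in \eqref{eq:no}, a contradiction.

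Suppose that $b\in L^q_{\rm loc}$ and that $u$ vanishes to infinite order at $x_0$. By
\eqref{eq:unif}, $\|u_m\|_{L^2(B_1')}$ decays faster than any power of $r_m$. The last
integral in \eqref{eq:split} is at most $C\lambda^{1-q}r_m^{-N}$. The choice
$\lambda=r_m^{-(N+1)/(q-1)}$ again gives both conditions in \eqref{eq:no}.
\end{proof}

\section{Counterexamples for $s>1/2$: proof of Theorem \ref{t:counter}}
In this section $s>\frac12$. We first find a path of homogeneous solutions, with potentials
$\mu|x|^{-2s}$, whose degree tends to infinity. Following this path slowly as $|z|\to0$
gives an approximate solution. We then correct it by small changes of the potential, and at
the same time replace the potential by holes. Only the first step uses $s>\frac12$.

\begin{lemma}\label{l:path}
There is a locally Lipschitz map
$[0,\infty)\ni p\mapsto(\tau_p,\mu_p,E_p)\in\R\times\R\times\HH$ such that $\|E_p\|=1$, the
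trace $e_p$ of $E_p$ is nonzero a.e.\ on $\Sigma$, and
\begin{equation}\label{eq:eig}
 \fb_{\tau_p}(E_p,F)+\mu_p\int_\Sigma e_p\Tr F=0\qquad\text{for all real }F\in\HH .
\end{equation}
Moreover $\tau_0<-N/2$, $\tau_p\to\infty$ as $p\to\infty$, and $\mu_p>0$ for $p\ge1$.
\end{lemma}

\begin{proof}
Fix a nonzero real spherical harmonic $Y_k$ of each degree $k$. For integers
$0\le2j\le n$, call \emph{branch $(n,j)$} the curve of solutions of \eqref{eq:eig} given by
\[
 \tau\in(n,n+2s),\qquad\mu=\mu_{n,j}(\tau):=-m_{n-2j}(\tau),\qquad
 E=\Theta_\tau[Y_{n-2j}]/\|\Theta_\tau[Y_{n-2j}]\| .
\]
On this branch $a_-\in(-j-s,-j)$ and $a_+>0$. So $\mu_{n,j}>0$, and $\mu_{n,j}(\tau)\to0$
as $\tau\downarrow n$.

Since $2s>1$, the branches $(n,j)$ and $(n+1,j')$ are both defined on $(n+1,n+2s)$. Near the
left endpoint, $\mu_{n+1,j'}<\mu_{n,j}$. At the midpoint $\tau=n+s+\frac12$,
\[
 \lim_{n\to\infty}\frac{\mu_{n+1,j'}}{\mu_{n,j}}
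 =\frac{|G(-j'-\frac s2+\frac14)|}{|G(-j-\frac s2-\frac14)|},
\]
and by \eqref{eq:G} this tends to infinity with $j'$. So there is $j^*(j)$ such that, for
each $j'\ge j^*(j)$ and all large $n$, the two branches pass through a common pair
$(\tau,\mu)$. Their functions $E$ and $\tilde E$ at that pair come from spherical harmonics
of different degrees, and so are orthogonal. The arc $E\cos\varphi+\tilde E\sin\varphi$,
$0\le\varphi\le\pi/2$, therefore joins the two branches through normalized solutions of
\eqref{eq:eig}. Their traces are nonzero analytic functions on $\Sigma$.

Let $j_1=j^*(0)$ and $j_2=\max\{j^*(0),j^*(j_1)\}$. For all $n\ge n_0$, with $n_0$ large, we
can travel along
\[
 (n,0)\ \to\ (n+1,j_1)\ \to\ (n+2,j_2)\ \to\ (n+1,0),
\]
keeping $\tau>n$ and $\mu>0$. We concatenate these paths. Finally, Lemma \ref{l:symbol}
applies for $k=n_0$ and $-n_0-2\gamma\le\tau<n_0+2s$. So the branch $(n_0,0)$ extends, with
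no sign condition on $\mu$, down to $\tau=-n_0-2\gamma<-N/2$. We start the path there.
\end{proof}

From now on $\Lambda(p)\ge1$ denotes a nondecreasing function, which may change from line
to line. For $i\in\Z$, let $\cH_i$ be the space of functions in $\cH$ supported in
$[i-1,i+1]$. Fix $\chi\in C_c^\infty(-1,1)$ with $\sum_i\chi(\cdot-i)=1$, and let
$J=(-2,2)$. If $f\in\cH_0^*$, then $\chi f:\Psi\mapsto f(\chi\Psi)$ belongs to $\cH(J)^*$.
For $W\in\cH$ supported in $\overline J$ and $q\in C_c^\infty(J\times\Sigma)$, define
$\cT_p(W,q)\in\cH(J)^*$ by
\begin{equation}\label{eq:T}
 \cT_p(W,q)(\Psi)=\cB_{\tau_p}(W,\Psi)+\iint(\mu_pw+q\,e_p)\psi .
\end{equation}

\begin{lemma}\label{l:runge}
For each $p\ge0$ there is a linear map $S_p:f\mapsto(W,q)$ from $\cH_0^*$ to such pairs,
with $f\mapsto q$ of finite rank, such that
\[
 \|\cT_pS_pf-\chi f\|_{\cH(J)^*}\le\tfrac1{100}\|f\|,\qquad
 \|W\|_{\cH}+\|q\|_{C^1}\le\Lambda(p)\|f\| .
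\]
\end{lemma}

\begin{proof}
The range of $\cT_p$ is dense. Indeed, let $\Psi\in\cH(J)$ annihilate it. Varying $q$ gives
$\psi=0$. Varying $W$ then shows, by \eqref{eq:B}, that $e^{(\tau_p+2\gamma)y}\Psi$ solves
\eqref{eq:ext} in a half-annulus with zero Dirichlet and Neumann data on its flat part. By
Lemma \ref{l:cauchy} and analyticity, $\Psi=0$.

Let $Z\in\cH(J)$ represent $\chi f$ for the scalar product
\[
 (Z,\Psi)=\int_J\big(\langle Z',\Psi'\rangle+\langle\nabla_\theta Z,\nabla_\theta\Psi\rangle
 +\langle Z,\Psi\rangle\big)dy .
\]
Let $\tilde\chi\in C_c^\infty(J)$ equal $1$ on $[-1,1]$, and put
$\mathcal Cf=\cT_p(\tilde\chi Z,0)-\chi f$. Since $(\chi f)(\Psi)=(Z,\tilde\chi\Psi)$, no
term of $(\mathcal Cf)(\Psi)$ contains derivatives of both $Z$ and $\Psi$. Hence
$\mathcal C$ is a compact operator. By density, the range of $\cT_p$ contains a
finite-dimensional subspace whose orthogonal projection $\mathcal P$ satisfies
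$\|\mathcal C-\mathcal P\mathcal C\|\le1/200$. Let $L$ be a linear right inverse of $\cT_p$
on this subspace, and set $S_pf=(\tilde\chi Z,0)-L\mathcal P\mathcal Cf$.

By continuity, the same map works for all parameters near $p$ with the constant $1/100$.
Thus finitely many maps suffice on each bounded interval, which gives the bound
$\Lambda(p)$.
\end{proof}

Let $A=\{z\in\R^{N+1}_+:e^{-1}<|z|<1\}$, with flat part $A'$. Let $H_A$ be the space of
functions in $H^1(A,t^{1-2s})$ that vanish on the two hemispheres, and let
$\mathcal D(W)=\int_At^{1-2s}|\nabla W|^2dz$. For a bounded $\nu\ge0$ and a finite union
$K\subset A'$ of closed balls, define
\begin{align*}
 Q_\nu(U)&=\min\Big\{\mathcal D(W)+\int_{A'}\nu w^2dx:\ W-U\in H_A\Big\},\\
 Q_K(U)&=\min\big\{\mathcal D(W):\ W-U\in H_A,\ w=0\text{ a.e. on }K\big\}.
\end{align*}
These are bounded quadratic forms on $H^1(A,t^{1-2s})$, and we use the same symbols for the
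associated bilinear forms. For $\Lambda\ge1$, let $\mathcal N_\Lambda$ be the set of
$\Lambda$-Lipschitz functions $\nu:A'\to[\Lambda^{-1},\Lambda]$, with the uniform norm. We
need the following uniform version of the homogenization theorems of \cite{CM,CaM}.

\begin{lemma}\label{l:holes}
Let $\Lambda\ge1$ and $\e>0$. There is a compact annulus $A''\subset A'$ and, for each
$\nu\in\mathcal N_\Lambda$, a nonempty finite union $K(\nu)\subset A''$ of disjoint closed
balls, such that $\|Q_{K(\nu)}-Q_\nu\|\le\e$ and $\nu\mapsto Q_{K(\nu)}$ is continuous in
norm.
\end{lemma}

\begin{proof}
By H\"older's inequality and the trace embedding,
$\|Q_\nu-Q_{\nu1_{A''}}\|\le C_\Lambda|A'\setminus A''|^{2s/N}$. Fix $A''$ so that this is
at most $\e/2$. Let $c_0$ be the infimum of $\int t^{1-2s}|\nabla\Xi|^2dz$ among functions
$\Xi$ with bounded support and trace $1$ on $B_1'$. It is positive by \eqref{eq:sob}. For
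small $\delta$, let $C_j$ be the cubes of a grid of side $\delta$ that lie in $A''$, with
centres $x_j$. Set
\[
 K_\delta(\nu)=\bigcup_j\overline{B'_{\rho_j}(x_j)},\qquad
 c_0\rho_j^{N-2s}=\nu(x_j)\delta^N .
\]
Note that $\rho_j/\delta\to0$ uniformly as $\delta\to0$.

For fixed $\delta$, a small change of the radii is produced by a diffeomorphism that
preserves $t$, is $C^1$-close to the identity, and equals the identity near the hemispheres.
It changes $\mathcal D$ by a factor close to $1$. This proves the continuity in $\nu$.

It remains to show that $\|Q_{K_\delta(\nu)}-Q_{\nu1_{A''}}\|\to0$ uniformly on
$\mathcal N_\Lambda$. By compactness, it suffices to prove that
\begin{equation}\label{eq:hom}
 Q_{K_\delta}(U_\delta)-Q_{\nu_\delta1_{A''}}(U_\delta)\to0,\qquad
 K_\delta=K_\delta(\nu_\delta),
\end{equation}
along sequences with $\delta\to0$, $\nu_\delta\to\nu$ and $U_\delta\rightharpoonup U$. We
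first prove two facts.

(a) \emph{If $W_\delta\rightharpoonup W$ in $H_A$ and $w_\delta=0$ on $K_\delta$, then
$\liminf\mathcal D(W_\delta)\ge\mathcal D(W)+\int_{A''}\nu w^2$.} Let $\bar w_j$ be the mean
of $w_\delta$ on $C_j$, and let $D_j=C_j\times(0,\delta)$. The Hardy and Poincar\'e
inequalities give
\[
 \int_{D_j}t^{1-2s}\frac{(W_\delta-\bar w_j)^2}{|z-(x_j,0)|^2}\,dz
 \le C\int_{D_j}t^{1-2s}|\nabla W_\delta|^2dz .
\]
Multiply $\bar w_j-W_\delta$ by the logarithmic cut-off between the radii $\rho_j$ and
$\delta/2$, whose gradient is at most $o(1)/|z-(x_j,0)|$. The product has trace $\bar w_j$
on the hole. Hence
\[
 \nu_\delta(x_j)\delta^N\bar w_j^2=c_0\rho_j^{N-2s}\bar w_j^2
 \le(1+o(1))\int_{D_j}t^{1-2s}|\nabla W_\delta|^2dz .
\]
The sum of the left-hand sides tends to $\int_{A''}\nu w^2$, because $w_\delta\to w$ in
$L^2$. The energy in $\{t>\delta\}$ has lower limit at least $\mathcal D(W)$. This proves
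(a).

(b) \emph{If $W\in H_A$ is smooth and $\e'>0$, there are $W_\delta\rightharpoonup W$ in
$H_A$ with $w_\delta=0$ on $K_\delta$ and
$\limsup\mathcal D(W_\delta)\le\mathcal D(W)+(1+\e')\int_{A''}\nu w^2$.} Choose
$0\le\Xi\le1$ as in the definition of $c_0$, with energy at most $(1+\e')c_0$, and take
$W_\delta=W\big(1-\sum_j\Xi((z-(x_j,0))/\rho_j)\big)$. The terms of the sum have disjoint
supports, whose total measure tends to $0$, and energies at most
$(1+\e')\nu_\delta(x_j)\delta^N$. This proves (b).

In \eqref{eq:hom} we may replace $U_\delta$ by the minimizer defining $Q_0(U_\delta)$. Then
$U_\delta$ is $\mathcal D$-orthogonal to $H_A$, and by Caccioppoli's inequality it converges
strongly away from the hemispheres. Multiplying by a cut-off equal to $1$ near $A''$, we get
functions $Z_\delta\to Z$ strongly in $H_A$. By orthogonality,
\begin{align*}
 Q_{K_\delta}(U_\delta)-Q_0(U_\delta)
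 &=\min\{\mathcal D(W-Z_\delta):W\in H_A,\ w=0\text{ on }K_\delta\},\\
 Q_{\nu_\delta1_{A''}}(U_\delta)-Q_0(U_\delta)
 &=\min\Big\{\mathcal D(W-Z_\delta)+\int_{A''}\nu_\delta w^2:W\in H_A\Big\}.
\end{align*}
Both right-hand sides tend to $\min_{H_A}\{\mathcal D(W-Z)+\int_{A''}\nu w^2\}$, the first
one by (a) and (b). This proves \eqref{eq:hom}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:counter}]
\emph{Step 1: the ansatz.} We shall choose a continuous nonincreasing function
$\e:[0,\infty)\to(0,1)$. After that we shall choose a nondecreasing Lipschitz function
$p(y)$, with $p=0$ on $(-\infty,0]$, $p'\le1/10$ and $p(y)\to\infty$. Write $p_i=p(i)$ and
$\e_i=\e(p_i)$. The function $p$ will be so slow that
\begin{equation}\label{eq:slow}
 \e_i\le2\e_j\qquad\text{for }|i-j|\le2 .
\end{equation}
The functions $\Lambda$ below do not depend on these choices. Let $\tau,\mu,E,e$ be the
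functions of $y$ obtained by evaluating the path of Lemma \ref{l:path} at $p(y)$. Let $\cT$
be given by \eqref{eq:T} with these variable coefficients.

Let $\mathcal X$ be the set of linear functionals $f$ on the compactly supported elements of
$\cH$ such that $\|f\|_i:=\|f\|_{\cH_i^*}\le\e_i$ for all $i\in\Z$. It is convex, and it is
compact and metrizable for pointwise convergence. Given $f\in\mathcal X$, apply the
translate by $i$ of $S_{p_i}$ to $f|_{\cH_i}$, and let $(W,q)$ be the sum over $i$ of the
resulting pairs. On $[j-1,j+1]$ only the five terms with $|i-j|\le2$ contribute. So
\begin{align}
 \|W\|_{\cH(j-1,j+1)}+\|q\|_{C^1([j-1,j+1]\times\Sigma)}&\le\Lambda(p_j)\e_j,\label{eq:e0}\\
 \|\cT(W,q)-f\|_j&\le\tfrac1{10}\e_j+\Lambda(p_j)\sup_{[j-4,j+4]}p' .\label{eq:e1}
\end{align}
If $p$ were constant, \eqref{eq:eig} would give $\cT(E,0)=0$. Hence
\begin{equation}\label{eq:e2}
 \|\cT(E,0)\|_j\le\Lambda(p_j)\sup_{[j-4,j+4]}p' .
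\end{equation}

Let $V=E+W$, and let $U,\Phi$ correspond to $V,\Psi$ through \eqref{eq:conj}. Put
$\nu=|x|^{-2s}(\mu+q)$. Then
\begin{equation}\label{eq:G0}
 \mathcal G_0(f)(\Psi):=\int t^{1-2s}\nabla U\cdot\nabla\Phi\,dz+\int\nu u\Tr\Phi\,dx
 =\cT(W,q)(\Psi)+\cT(E,0)(\Psi)+\iint qw\psi .
\end{equation}
The last term has norm at most $\Lambda(p_j)\e_j^2$ on $\cH_j$. We now fix the function $\e$
so small that this is at most $\e_j/4$, that the right-hand side of \eqref{eq:e0} is at most
$1/2$, and that $|q|\le\mu/2$ wherever $p(y)\ge1$.

\emph{Step 2: the holes.} Let $i_0$ be the first integer with $p_{i_0}\ge1$, and let
$A_i=e^{-i}A$. For $i\ge i_0$ the function $\nu_i(x)=e^{-2si}\nu(e^{-i}x)$ belongs to
$\mathcal N_{\Lambda(m+1)}$, where $m=\lfloor p_i\rfloor$. Apply Lemma \ref{l:holes} to this
class, with a tolerance $\e_m'$, and put $K_i=e^{-i}K(\nu_i)$. Let $Q^i_\nu$ and
$Q^i_{K_i}$ be the forms defined as above, but on $A_i$. Set
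\[
 \mathcal G(f)(\Psi)=\mathcal G_0(f)(\Psi)+\sum_{i\ge i_0}(Q^i_{K_i}-Q^i_\nu)(U,\Phi).
\]
When $A_i$ is rescaled to $A$, the forms acquire the factor $e^{-2\gamma i}$. It cancels
the factors $e^{-T(i)}$ and $e^{T(i)+2\gamma i}$ coming from \eqref{eq:conj}. So the $i$-th
term of the sum is at most $\Lambda(m+1)\e_m'\|\Psi\|_{\cH(i,i+1)}$ in absolute value. We
fix $\e'_m$ so that $\Lambda(m+1)\e_m'\le\e(m+2)/8$. Then the sum has norm at most $\e_j/4$
on $\cH_j$. Let $g_m>0$ be the distance from the corresponding annulus $A''$ to
$\{|x|=1\}$.

None of these choices depends on $p(\cdot)$. We finally take $p(\cdot)$ so slow that
\eqref{eq:slow} holds, that the right-hand sides of \eqref{eq:e1} and \eqref{eq:e2} are at
most $\e_j/4$, and that
\begin{equation}\label{eq:growth}
 \Lambda(p_i)\le i,\qquad g_{\lfloor p_i\rfloor}\ge1/i\qquad\text{for all large }i,
\end{equation}
for each of the finitely many functions $\Lambda$ in this proof. Each requirement is met
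once $p'$ is bounded by a suitable positive continuous function of $p$, so they are
compatible with $p\to\infty$.

\emph{Step 3: the fixed point.} By Steps 1 and 2, the map $f\mapsto f-\mathcal G(f)$ sends
$\mathcal X$ into itself. It is continuous. Indeed, along a convergent sequence in
$\mathcal X$ the functions $W$ converge locally weakly, and the functions $q$ converge
locally in $C^1$, by the finite rank property. The forms $Q^i_\nu$ and $Q^i_{K_i}$ then
converge in norm. By the Schauder--Tychonoff theorem, there is $f\in\mathcal X$ with
$\mathcal G(f)=0$.

Take $\Phi$ supported in $\overline{A_i}$, with $i\ge i_0$. All the terms $Q(U,\Phi)$
vanish, so $U$ is the minimizer defining $Q^i_\nu(U)$. Consequently, for any $\Phi$, the
contribution of $A_i$ to $\mathcal G_0(f)$ is $Q^i_\nu(U,\Phi)$. Define $\tilde U$ to be $U$
for $|z|\ge e^{-i_0}$, and the minimizer defining $Q^i_{K_i}(U)$ on each $A_i$, $i\ge i_0$.
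The pieces agree on the hemispheres, and the trace $\tilde u$ vanishes on
$K=\bigcup_iK_i$. If $\Tr\Phi=0$ on $K_i$, then
$Q^i_{K_i}(U,\Phi)=\int_{A_i}t^{1-2s}\nabla\tilde U\cdot\nabla\Phi\,dz$. So
$\mathcal G(f)=0$ gives
\begin{equation}\label{eq:final}
 \int t^{1-2s}\nabla\tilde U\cdot\nabla\Phi\,dz=0
\end{equation}
for all $\Phi$ with compact support in $\overline{\R^{N+1}_+}\setminus\{0\}$ and with
$\Tr\Phi=0$ on $K$.

\emph{Step 4: conclusion.} For $i\ge i_0$ we have
$\|\tilde U(e^{-i}\cdot)\|_{H^1(A,t^{1-2s})}\le\Lambda(p_i)e^{-T(i)}$, by \eqref{eq:e0},
Lemma \ref{l:holes} and Poincar\'e's inequality. Since $\tau(y)\to\infty$, we have
$T(i)/i\to\infty$. By \eqref{eq:growth}, the functions $\tilde U$, $\nabla\tilde U$ and
$\tilde u$ vanish to infinite order at $0$ in their $L^2$ norms.

For $|z|\ge1$ we have $\tilde U=|z|^{\tau_0}(E_0+W)$, with $\tau_0<-N/2$ and
$\|W\|_{\cH(j-1,j+1)}\le1/2$. So $\tilde U\not\equiv0$, its energy is finite, and
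$\tilde u\in L^2(\R^N)$. By \eqref{eq:final}, $\tilde U$ is the extension of
$\tilde u\in H^s(\R^N)$, and $\tilde u\not\equiv0$.

Let $r_*=e^{-i_0}$ and $\Omega=B'_{r_*}\setminus(K\cup\{0\})$. This set is open and
connected. By \eqref{eq:final} and \eqref{eq:CS}, $(-\Delta)^s\tilde u=0$ in $\Omega$. For
$\phi\in C_c^\infty(B'_{r_*})$ we have $\phi\tilde u\in\widetilde H^s(\Omega)$: the decay at
$0$ allows us to cut off near the origin, and elsewhere $\partial\Omega$ is smooth. By
\eqref{eq:growth}, $\Omega$ contains the annulus $\{(1-1/i)e^{-i}<|x|<e^{-i}\}$ for all
large $i$. After a dilation taking $r_*$ to $1$, this proves (i).

For (ii) we omit the holes and solve $\mathcal G_0(f)=0$ in the same way. The function $U$
has the same behaviour at $0$ and at infinity as $\tilde U$ above. By \eqref{eq:G0} and the
decay at $0$, its trace satisfies $(-\Delta)^su+\kappa_s^{-1}\nu u=0$ in $B'_{r_*}$. In this
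ball $\nu>0$, and by \eqref{eq:growth} we have $\nu\le C|x|^{-2s}\log(1/|x|)$ near $0$. So
$b=\kappa_s^{-1}\nu$ is integrable to every power less than $N/2s$, and a dilation completes
the proof.
\end{proof}

\end{document}
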